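# A short proof of Shkarin's theorem on universal maps and compact group rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shkarin proved that, under a simple connectedness hypothesis, a dense orbit of a continuous map stays dense when it is paired with the powers of a generator of a compact group. We give a proof of less than a page. It replaces the usual construction of a subgroup, its cosets and a continuous map to the quotient by taking the Fourier coefficients of one explicit open set.

## 1. The theorem and its known proofs

Compact groups are assumed Hausdorff. An element $g$ of a compact group $G$ is a *generator* if $\{g^n:n\ge0\}$ is dense in $G$. In that case $G$ is abelian. The *orbit* of a point $y$ under a map $T$ is $\{T^ny:n\ge 0\}$.

**Theorem** (Shkarin [S, Theorem 1.1]). *Let $T$ be a continuous self-map of a topological space $X$, and let $g$ be a generator of a compact group $G$. Let $Y\subseteq X$ be a non-empty set such that $T(Y)\subseteq Y$ and every point of $Y$ has a dense orbit in $X$. Suppose that $Y$ is path connected, locally path connected and simply connected. Then $\{(T^nx,g^n):n\ge0\}$ is dense in $X\times G$ for every $x\in Y$.*

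There is no compactness, metrizability or Baire hypothesis on $X$ or $Y$, and $G$ need not be metrizable. Shkarin derives from the theorem the results of Ansari [A], León-Saavedra and Müller [LM], and Conejero, Müller and Peris [CMP] on powers, rotations and semigroups of hypercyclic operators. He notes that for compact metrizable $X$ it follows from work of Furstenberg [F].

### Previous proofs

The proofs known to me follow one scheme, which Shkarin credits to [F], [LM] and [CMP]. Let $F_{x,y}\subseteq G$ be the fibre over $y$ of the closure of $\{(T^nx,g^n):n\ge0\}$. For $x,y,z\in Y$ one proves the following.

1. The fibres are closed and, by compactness, non-empty.
2. They satisfy $F_{x,y}F_{y,z}\subseteq F_{x,z}$.
3. The fibre $H=F_{x,x}$ is a group, because closed subsemigroups of compact groups are groups.
4. Each $F_{x,y}$ is a coset of $H$.
5. The map $y\mapsto F_{x,y}\in G/H$ is equivariant. It is also continuous, because projection along a compact factor is a closed map.
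6. If $H\neq G$, a character of $G/H$ gives a continuous eigenfunction of $T|_Y$ with eigenvalue different from $1$.
7. The topology of $Y$ excludes such an eigenfunction.

In [S] this occupies Lemmas 2.1–2.7, and item 7 is done with winding numbers. Textbook treatments of the method for linear operators are in [BM, Chapter 3] and [GP, Chapter 6], and Matheron [M] gives an abstract version for semigroup actions. Bayart and Costakis [BC] extend the theorem to polynomial phases, using it as their base case and repeating the coset argument. Li, Ruan and Yang [LRY] study hypercyclic orbits on F-spaces weighted by distal sequences.

Item 7 can be shortened by the classical device of taking a continuous logarithm. The benchmark for simplicity is therefore items 1–6 followed by that shorter ending.

### What is new

The proof below uses none of items 1–5. Instead of studying the orbit closure, it considers the set $W(y)$ of all $h\in G$ for which $(T^ny,g^nh)$ visits a given open box. This set is an explicit union of translates, and its Fourier coefficients are continuous eigenfunctions. One observation about semicontinuous functions both proves this and supplies the final contradiction.

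The idea that the sections of an invariant set over a minimal system have constant measure comes from McMahon's work on compact flows [Mc]; see also [VW]. I claim no novelty for that idea or for the logarithm argument. The contribution is to apply the idea to the open sets $W(y)$, where it needs neither compactness of $Y$ nor invertibility of $T$, and so to remove the coset construction from the proof. To my knowledge, this proof of the theorem is new.

### Results used

Let $m$ be the Haar probability measure on $G$. It is translation invariant and positive on non-empty open sets. We use two textbook facts, neither of which involves dynamics.

**Fourier uniqueness** [R, §1.7.3]. If $G$ is compact abelian, $w\in L^1(m)$, and $\int w\chi\,dm=0$ for every non-trivial continuous character $\chi$, then $w$ is constant almost everywhere.

**Continuous logarithms** [H, Proposition 1.33, applied to $\exp$]. If $Y$ is path connected, locally path connected and simply connected, then every continuous $f:Y\to\mathbb C\setminus\{0\}$ equals $e^u$ for some continuous $u:Y\to\mathbb C$.

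## 2. The proof

We begin with an observation.

> $(*)$ *A lower semicontinuous function $v:Y\to\mathbb R$ with $v\circ T\le v$ is constant.*

Indeed, for each $y\in Y$ the set $\{z\in Y:v(z)\le v(y)\}$ is closed in $Y$ and contains the dense orbit of $y$, so it is all of $Y$.

Fix non-empty open sets $U\subseteq X$ and $O\subseteq G$. By continuity of $(a,b)\mapsto ab^{-1}$, there are non-empty open sets $V,V'\subseteq G$ with $V(V')^{-1}\subseteq O$. For $y\in Y$ put
$$
W(y)=\bigcup_{n\ge0,\ T^ny\in U}g^{-n}V .
$$
This set is open, and it is non-empty because the orbit of $y$ meets $U$.

**Step 1: $W$ is equivariant and continuous in measure.** We have
$$
W(Ty)\subseteq gW(y),\qquad\quad m\big(W(y)\setminus W(z)\big)\to0\quad\text{as }z\to y. \tag{1}
$$
The inclusion follows by shifting the index $n$. For the limit, let $\varepsilon>0$. Finitely many terms of the countable union $W(y)$ cover it up to measure $\varepsilon$. These terms also occur in $W(z)$ for all $z$ near $y$, since each condition $T^nz\in U$ is open.

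By (1), the function $v(y)=m(W(y))$ satisfies $v\circ T\le v$ and is lower semicontinuous. By $(*)$, all the sets $W(y)$ have the same measure. So (1) improves to
$$
m\big(W(Ty)\,\triangle\, gW(y)\big)=0,\qquad
m\big(W(y)\,\triangle\, W(z)\big)=2m\big(W(y)\setminus W(z)\big)\to0\quad\text{as }z\to y. \tag{2}
$$

**Step 2: the non-trivial Fourier coefficients of $W(y)$ vanish.** Let $\chi$ be a non-trivial continuous character of $G$. Since $g$ is a generator, $\chi(g)\ne1$. By (2), the function
$$
f(y)=\int_{W(y)}\chi\,dm
$$
is continuous on $Y$ and satisfies $f\circ T=\chi(g)f$.

Suppose that $f$ has no zero, and write $f=e^u$ with $u$ continuous. The continuous function $u\circ T-u$ takes values in the discrete set of logarithms of $\chi(g)$. As $Y$ is connected, it is a constant $c$, and $c\neq0$ because $\chi(g)\ne1$. Then $v=-\operatorname{Re}(u/c)$ satisfies $v\circ T=v-1$, contradicting $(*)$.

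So $f$ vanishes at some point, hence on the dense orbit of that point, hence everywhere.

**Step 3: conclusion.** Let $x\in Y$. By Step 2 and Fourier uniqueness, the indicator function of $W(x)$ is constant almost everywhere. Being open and non-empty, $W(x)$ therefore has full measure, so it meets $V'$. This means that for some $n\ge0$ we have $T^nx\in U$ and $g^{-n}V\cap V'\ne\varnothing$. Thus $g^n\in V(V')^{-1}\subseteq O$, and $(T^nx,g^n)\in U\times O$. $\qquad\blacksquare$

## 3. Comments

**Tools.** Haar measure appears explicitly here, while the earlier scheme quotes the fact that characters separate the points of $G$. This does not make the input deeper. That fact is itself normally proved with Haar measure, and it implies Fourier uniqueness by the Stone–Weierstrass theorem.

**Hypotheses.** The proof uses no separation axiom on $X$ and needs no discussion of isolated points. Of the topological assumptions on $Y$, it uses only connectedness and the existence of continuous logarithms, and only in Step 2.

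**Non-commutative groups.** Shkarin [S, Section 7] suggests extending his coset lemma to non-commutative groups, in order to study non-commuting families of maps. The argument that replaces that lemma here does not depend on commutativity. It gives the following criterion, which I record to show the scope of the proof, without claiming priority for the statement (compare [M]).

**Proposition.** *Let a semigroup $\Lambda$ act by continuous maps on a space $Y$, with $\Lambda y$ dense for every $y\in Y$. Let $\varphi:\Lambda\to G$ be a homomorphism into any compact group, and let $x\in Y$. The following are equivalent.*

*(a) The set $\{(sx,\varphi(s)):s\in\Lambda\}$ is dense in $Y\times G$.*

*(b) For every non-trivial irreducible continuous representation $\pi:G\to U(d)$, the only continuous $f:Y\to\mathbb C^d$ satisfying $f(sy)=\pi(\varphi(s))f(y)$ for all $s$ and $y$ is $f=0$.*

*Proof.* Assume (a), and let $f$ satisfy the equation in (b). The continuous map $(y,h)\mapsto\pi(h)^{-1}f(y)$ equals $f(x)$ on a dense set, so it is constant. Each vector $f(y)$ is therefore fixed by $\pi(G)$, and hence is zero.

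Assume (b). Take $U\subseteq Y$ and $O,V,V'\subseteq G$ as in Section 2, and put
$$
W(y)=\bigcup_{s\in\Lambda,\ sy\in U}\varphi(s)^{-1}V.
$$
Since $\varphi(s)^{-1}=\varphi(t)\varphi(st)^{-1}$, we have $W(ty)\subseteq\varphi(t)W(y)$ for all $t\in\Lambda$. By inner regularity of Haar measure, finitely many terms of the union still cover it up to any $\varepsilon>0$, so the limit in (1) holds. The argument for $(*)$ shows that $m(W(y))$ is constant, and (2) follows with $t,\varphi(t)$ in place of $T,g$.

For each $\pi$ as in (b), the columns of the matrix $\int_{W(y)}\pi\,dm$ are thus continuous in $y$ and satisfy the equation in (b), so they vanish. By the Peter–Weyl theorem, the matrix coefficients of the non-trivial irreducible representations span a dense subspace of the mean-zero functions in $L^2(m)$. Hence the non-empty open set $W(x)$ has full measure and meets $V'$. This gives $s\in\Lambda$ with $sx\in U$ and $\varphi(s)\in V(V')^{-1}\subseteq O$. $\qquad\blacksquare$
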